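\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[James' theorem for continuous Schauder frames]{A short proof of James' theorem for continuous Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 42C15, 46B10, 42C40}

\begin{abstract}
Eisner and Freeman proved that a space with a continuous Schauder frame is reflexive exactly when it contains neither $c_0$ nor $\ell_1$, and exactly when the frame is shrinking and boundedly complete. We give a short proof in which one lemma handles both $c_0$ and $\ell_1$. The only general theorems it needs are the Hahn--Banach theorem and the uniform boundedness principle. We also recover their characterizations of each property separately, and prove their theorem on continuous wavelets in $L_p(\R)$ by averaging.
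\end{abstract}

\maketitle

\section{Introduction}

A frame allows each vector in a Hilbert space to be recovered from its coefficients by a series. The continuous frames of Ali, Antoine, and Gazeau \cite{AAG} do the same with an integral. In a Banach space $X$, the recovery formula is taken as the definition. Thus a Schauder frame is a sequence $(x_j,f_j)$ in $X\times X^*$ with $x=\sum f_j(x)x_j$ for every $x$. Eisner and Freeman \cite{EF} introduced \emph{continuous Schauder frames} by asking instead that
\[
x=\int_M f_t(x)x_t\,d\mu(t)\qquad\text{for all }x\in X,
\]
where the integral is a Pettis integral.

James \cite{J} showed that a space with an unconditional basis is reflexive if and only if it contains neither $c_0$ nor $\ell_1$, if and only if the basis is shrinking and boundedly complete. Versions for Schauder frames were obtained in \cite{CL}, \cite{Li}, and \cite{CLS}. The main structural result of Eisner and Freeman, \cite[Theorem 3.10]{EF}, is the version for continuous Schauder frames. (We follow the definitions and numbering of their 2018 preprint.) They treat the two properties separately. For shrinking they prove a duality theorem and construct a copy of $\ell_1$ by an induction with four conditions. For bounded completeness they select a basic sequence, pass to a complemented subspace, and apply the theorems of Sobczyk and Phillips.

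The closest later work is by Freeman, Hu, Liu, and Shen \cite{FHLS}, who prove a James theorem for projection-valued measures under a localization condition. They derive shrinking from Rosenthal's $\ell_1$ theorem and Schur's theorem, by an argument which also covers frames \cite[Proposition 3.2]{FHLS}. For bounded completeness they quote the Bessaga--Pe\l czy\'nski theorem.

Our proof quotes none of these theorems. Shrinking and bounded completeness each assert that certain bounded additive set functions converge along a directed set, in $X^*$ for the first property and in $X$ for the second. When such a function diverges, a single matrix exhibits $c_0$ in one of these two spaces and $\ell_1$ in the other. This fact is classical in substance \cite{BP}, \cite{DF}, as is the use of Rosenthal's disjointness lemma \cite{R} to prove results of its kind \cite[Chapter I]{DU}. We prove both the fact and the lemma in full. The simplification lies in applying one statement to both properties, and in ordering the implications so that neither converse is needed.

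Sections \ref{S:frames} and \ref{S:james} contain the whole proof. In Section \ref{S:separate} we add the converses, which recovers \cite[Theorems 3.4, 3.5, and 3.9]{EF}. Section \ref{S:wavelets} gives a direct proof of the other result announced in the abstract of the preprint, that wavelets for $L_p(\R)$ generate continuous Schauder frames. There we also show that the form of the biorthogonal functionals used in \cite{EF} has to be regarded as a hypothesis.

\section{Continuous Schauder frames and their truncations}\label{S:frames}

Throughout, $X$ is a separable real or complex Banach space, viewed as a subspace of $X^{**}$, and $(M,\Sigma,\mu)$ is $\sigma$-finite. A vector valued function is called measurable if it is a pointwise limit of simple functions. Remark \ref{R:meas} shows that weaker notions of measurability do not affect the main theorem.

\begin{defn}
A measurable map $t\mapsto(x_t,f_t)\in X\times X^*$ is a \emph{continuous Schauder frame} if for every $x\in X$ there are vectors $(x_H)_{H\in\Sigma}$ in $X$ such that $x_M=x$ and
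\[
f(x_H)=\int_H f_t(x)f(x_t)\,d\mu(t)\qquad\text{for all }f\in X^*\text{ and }H\in\Sigma,
\]
where the integrals converge absolutely.
\end{defn}

Fix such a frame. Let $\D$ consist of the sets $E\in\Sigma$ of finite measure on which $\|f_t\|\|x_t\|$ is bounded. This family is closed under finite unions and measurable subsets, and we direct it by inclusion. Intersecting an exhaustion of $M$ by sets of finite measure with the sets $\{t:\|f_t\|\|x_t\|\le k\}$ gives $U_k\in\D$ with $U_k\uparrow M$. Hence
\begin{equation}\label{E:net}
\lim_{E\in\D}\int_E g\,d\mu=\int_M g\,d\mu\qquad\text{for all }g\in L_1(\mu),
\end{equation}
as the error is at most $\int_{M\setminus U_k}|g|\,d\mu$ when $E\supseteq U_k$.

For $E\in\D$, the Bochner integral $P_Ex=\int_E f_t(x)x_t\,d\mu(t)$ defines a bounded operator on $X$. The map $E\mapsto P_E$ is \emph{additive}, that is, $P_{E\cup F}=P_E+P_F$ for disjoint $E$ and $F$.

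\begin{lem}\label{L:trunc}
Let $x\in X$, $f\in X^*$, and $x^{**}\in X^{**}$.
\begin{enumerate}
\item[(a)] We have $\lim_{E\in\D}f(P_Ex)=f(x)$ and $B:=\sup_{E\in\D}\|P_E\|<\infty$.
\item[(b)] For every $E\in\D$,
\[
P_E^*f=\int_E f(x_t)f_t\,d\mu(t)\quad\text{and}\quad
P_E^{**}x^{**}=\int_E x^{**}(f_t)x_t\,d\mu(t)\in X.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The limit is a case of \eqref{E:net}. As $|f(P_Ex)|\le\int_M|f_t(x)f(x_t)|\,d\mu$ for every $E\in\D$, two applications of the uniform boundedness principle give $B<\infty$. The integrands in (b) are measurable and bounded on $E$, so both Bochner integrals exist. The first takes the value $f(P_Ex)$ at $x$, so it equals $P_E^*f$. Applying $f$ to the second therefore gives $x^{**}(P_E^*f)$, so it equals $P_E^{**}x^{**}$.
\end{proof}

\section{Shrinking, bounded completeness, and reflexivity}\label{S:james}

In view of Lemma \ref{L:trunc}(b), Definitions 3.2 and 3.6 of \cite{EF} take the following form.

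\begin{defn}
The frame is \emph{shrinking} if $\lim_{E\in\D}\|f-P_E^*f\|=0$ for every $f\in X^*$. It is \emph{boundedly complete} if the net $(P_E^{**}x^{**})_{E\in\D}$ converges in norm in $X$ for every $x^{**}\in X^{**}$.
\end{defn}

We start with the matrix case of Rosenthal's disjointness lemma \cite{R}. The argument is due to Kupka \cite{K}.

\begin{lem}\label{L:matrix}
Let $(c_{mn})_{m,n\in\N}$ be non-negative numbers with $\sup_m\sum_n c_{mn}<\infty$. Then there is an infinite set $N\subseteq\N$ such that
\[
\beta(N):=\sup_{m\in N}\sum_{n\in N\setminus\{m\}}c_{mn}\le\frac12.
\]
\end{lem}

\begin{proof}
Suppose not. Given an infinite set $N$, split it into infinite sets $N_1,N_2,\dots$ and choose $m_k\in N_k$ with $\sum_{n\in N_k\setminus\{m_k\}}c_{m_kn}>\frac12$. The infinite set $N'=\{m_1,m_2,\dots\}$ misses every $N_k\setminus\{m_k\}$, so $\beta(N')\le\beta(N)-\frac12$. As $\beta(\N)<\infty$, repeating this step makes $\beta$ negative, which is impossible.
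\end{proof}

The next lemma treats $X$ and $X^*$ alike, so we write $\ip yz$ for the pairing between them in either order.

\begin{lem}\label{L:key}
Let $(Y,Z)$ be either $(X,X^*)$ or $(X^*,X)$, and let $\nu:\D\to Y$ be bounded and additive. If the net $(\nu(E))_{E\in\D}$ does not converge in norm, then $c_0$ embeds into $Y$ and $\ell_1$ embeds into $Z$.
\end{lem}

\begin{proof}
The net is not Cauchy. By additivity, there is $\delta>0$ such that every $F\in\D$ is disjoint from some $E\in\D$ with $\|\nu(E)\|>\delta$. Rescale $\nu$ so that $\delta=1$, and choose disjoint sets $E_n\in\D$ for which $y_n=\nu(E_n)$ has norm greater than $1$. Choose $z_n\in Z$ with $\|z_n\|\le1$ and $\ip{y_n}{z_n}=1$.

For finite $A\subseteq\N$, the sum $\sum_{n\in A}y_n$ is a value of $\nu$. Grouping terms by the signs of their real parts, and then of their imaginary parts, we obtain
\begin{equation}\label{E:wuc}
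\sum_n|\ip{y_n}{z}|\le K\|z\|\qquad\text{for all }z\in Z,
\end{equation}
where $K=4\sup_{E\in\D}\|\nu(E)\|$. By Lemma \ref{L:matrix} with $c_{mn}=|\ip{y_n}{z_m}|$, we may pass to a subsequence and assume that
\begin{equation}\label{E:diag}
\sum_{n\ne m}|\ip{y_n}{z_m}|\le\frac12\qquad\text{for all }m.
\end{equation}
Let $(a_n)$ be a finitely supported scalar sequence, and put $y=\sum a_ny_n$ and $z=\sum a_nz_n$. Then
\begin{gather*}
\tfrac12\max_n|a_n|\le\sup_m|\ip{y}{z_m}|\le\|y\|\le K\max_n|a_n|,\\
\tfrac12\sum_n|a_n|\le\sum_n|\ip{y_n}{z}|\le K\|z\|\le K\sum_n|a_n|.
\end{gather*}
The leftmost inequalities come from \eqref{E:diag}. In the first line, take $m$ with $|a_m|$ maximal. In the second, the off-diagonal terms contribute at most $\sum_m|a_m|\sum_{n\ne m}|\ip{y_n}{z_m}|\le\frac12\sum_m|a_m|$. The remaining inequalities follow from $\|z_m\|\le1$, from \eqref{E:wuc}, and from the fact that $Z$ norms $Y$. Thus $(y_n)$ and $(z_n)$ are equivalent to the unit vector bases of $c_0$ and $\ell_1$ respectively.
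\end{proof}

We can now prove the main theorem, \cite[Theorem 3.10]{EF}.

\begin{thm}\label{T:main}
For a continuous Schauder frame $(x_t,f_t)_{t\in M}$ of $X$, these conditions are equivalent.
\begin{enumerate}
\item The frame is shrinking and boundedly complete.
\item Neither $c_0$ nor $\ell_1$ embeds into $X$.
\item $X$ is reflexive.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$. By Lemma \ref{L:trunc}, the additive maps $E\mapsto P_E^{**}x^{**}\in X$ and $E\mapsto P_E^*f\in X^*$ are bounded. By Lemma \ref{L:key}, the first net converges because $c_0$ does not embed into $X$, and the second converges because $\ell_1$ does not embed into $X$. The limit of the second is $f$, by Lemma \ref{L:trunc}(a).

$(1)\Rightarrow(3)$. This step is the usual one, as in \cite{J} and \cite{EF}. Given $x^{**}\in X^{**}$, let $x=\lim_{E\in\D}P_E^{**}x^{**}\in X$. Then $x^{**}=x$, since for all $f\in X^*$,
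\[
x^{**}(f)=\lim_{E\in\D}x^{**}(P_E^*f)=\lim_{E\in\D}f(P_E^{**}x^{**})=f(x).
\]

$(3)\Rightarrow(2)$. Closed subspaces of a reflexive space are reflexive, while $c_0$ and $\ell_1$ are not.
\end{proof}

\begin{remark}\label{R:meas}
Theorem \ref{T:main} still holds if only the scalar functions $t\mapsto f(x_t)$ and $t\mapsto f_t(x)$ are assumed measurable, because each of its conditions then forces measurability in our sense. Indeed, as $X$ is separable, the functions $\|x_t-x\|$ and $\|f_t-f\|$ are measurable for all $x$ and $f$. Hence $t\mapsto x_t$ is measurable, and so is $t\mapsto f_t$ once we know that $X^*$ is separable.

Lemma \ref{L:trunc}(a) holds as before, and we did not use part (b) to obtain shrinking. So each of (1), (2), and (3) implies that the frame is shrinking. For fixed $E\in\D$ we have $\|P_{U_k\cup E}-P_{U_k}\|\le\int_{E\setminus U_k}\|f_t\|\|x_t\|\,d\mu\to0$, and it follows that $P_{U_k}^*f\to f$ for all $f\in X^*$. Finally, write $f_t(x)x_t=(f_t(x)/\|f_t\|)\,\|f_t\|x_t$ with $0/0=0$, and approximate $\|f_t\|x_t$ by simple functions in $L_1(U_k;X)$. This shows that $P_{U_k}$ is a norm limit of finite rank operators. Thus each $P_{U_k}^*$ has separable range, and $X^*$ is separable.
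\end{remark}

\section{Frames for spaces without $\ell_1$ or without $c_0$}\label{S:separate}

The proof of Theorem \ref{T:main} shows that the frame is shrinking if $X$ does not contain $\ell_1$, and is boundedly complete if $X$ does not contain $c_0$. In this section we prove the converses.

Given $f\in X^*$ and $x^{**}\in X^{**}$, put $g(t)=x^{**}(f_t)f(x_t)$. By Lemma \ref{L:trunc}, $\int_Eg\,d\mu=x^{**}(P_E^*f)$ has modulus at most $B\|x^{**}\|\|f\|$ for all $E\in\D$. Splitting $U_k$ by signs and letting $k\to\infty$ gives
\begin{equation}\label{E:int}
\int_M|g|\,d\mu\le4B\|x^{**}\|\|f\|.
\end{equation}

\begin{thm}
For a continuous Schauder frame $(x_t,f_t)_{t\in M}$ of $X$, these conditions are equivalent.
\begin{enumerate}
\item The frame is shrinking.
\item $(f_t,x_t)_{t\in M}$ is a continuous Schauder frame of $X^*$.
\item $X^*$ is separable.
\item $\ell_1$ does not embed into $X$.
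\end{enumerate}
\end{thm}

\begin{proof}
Under either (1) or (2), an element of $X^{**}$ which vanishes at every $f_t$ is zero. So $X^*$ is the closed span of the separable set $\{f_t:t\in M\}$, which gives (3). Condition (3) implies (4) because $\ell_1^*$ is not separable, and we know that (4) implies (1).

It remains to deduce (2) from (4). Fix $f\in X^*$ and $H\in\Sigma$. By Lemma \ref{L:key}, the norm limit $f_H=\lim_{E\in\D}P_{E\cap H}^*f$ exists, and $f_M=f$ by (1). By \eqref{E:int} and \eqref{E:net},
\[
x^{**}(f_H)=\lim_{E\in\D}\int_{E\cap H}g\,d\mu=\int_Hx^{**}(f_t)f(x_t)\,d\mu(t)
\]
for all $x^{**}\in X^{**}$, as required.
\end{proof}

For the second converse we use Schur's theorem that every weakly Cauchy sequence in $\ell_1$ converges in norm. The route through weak sequential completeness is also taken in \cite[Theorem 3.4]{FHLS}.

\begin{thm}
For a continuous Schauder frame $(x_t,f_t)_{t\in M}$ of $X$, these conditions are equivalent.
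\begin{enumerate}
\item The frame is boundedly complete.
\item $X$ is weakly sequentially complete.
\item $c_0$ does not embed into $X$.
\end{enumerate}
\end{thm}

\begin{proof}
We know that (3) implies (1). Condition (2) passes to closed subspaces and fails for $c_0$, so it implies (3). Assume (1). Let $(y_j)$ be weakly Cauchy in $X$ with weak$^*$ limit $x^{**}$, and put $x=\lim_{E\in\D}P_E^{**}x^{**}$. Fix $f\in X^*$ and a partition of $M$ into sets $E_1,E_2,\ldots\in\D$. By \eqref{E:int}, the formula $Sy=(f(P_{E_n}y))_n$ defines a bounded operator $S:X\to\ell_1$, and the coordinates of $Sy$ add up to $f(y)$. By Schur's theorem, $(Sy_j)$ converges in norm to its coordinatewise limit $(\int_{E_n}g\,d\mu)_n$. Summing the coordinates gives
\[
\lim_jf(y_j)=\int_Mg\,d\mu=\lim_{E\in\D}f(P_E^{**}x^{**})=f(x).
\]
Thus $(y_j)$ converges weakly to $x$.
\end{proof}

\section{From discrete to continuous wavelets in $L_p$}\label{S:wavelets}

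Let $1<p<\infty$ and $1/p+1/p'=1$, and write $\ip xf=\int_\R xf$ for $x\in L_p(\R)$ and $f\in L_{p'}(\R)$. Given $\psi\in L_p$, $\psi^*\in L_{p'}$, and $a,b\in\R$, set
\[
\psi_{a,b}(u)=2^{a/p}\psi(2^au-b)\quad\text{and}\quad\psi^*_{a,b}(u)=2^{a/p'}\psi^*(2^au-b).
\]
We call a continuous Schauder frame \emph{$C$-unconditional} if $\int|f_t(x)f(x_t)|\,d\mu\le C\|x\|\|f\|$ for all $x$ and $f$. For counting measure, this includes every $C$-unconditional basis paired with its biorthogonal functionals.

In \cite[Theorem 4.2]{EF}, $(\psi_{n,k})_{n,k\in\Z}$ is a $C$-unconditional basis with biorthogonal functionals $(\psi^*_{n,k})$, and the conclusion is that $(\psi_{a,b},\psi^*_{a,b})_{a,b\in\R}$ is a $C$-unconditional continuous Schauder frame. The argument there passes to a limit of step functions. As written it has a gap, since those functions tend to $\psi_{a,b'}$ with $b'=\lfloor b\rfloor+2^{\lfloor a\rfloor}(b-\lfloor b\rfloor)$ rather than to $\psi_{a,b}$.

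We instead average the discrete expansion over translations. In $L_2$ this method is well established, see Laugesen \cite{La}. The lemma below plays the part of the local integrability condition of \cite{HLW}. For $x\in L_p$ and $f\in L_{p'}$, put
\[
h(a,b)=\ip{x}{\psi^*_{a,b}}\ip{\psi_{a,b}}{f}\quad\text{and}\quad A_n=\int_\R|h(n,b)|\,db\quad(n\in\Z).
\]
Let $\mathcal C$ be the space of smooth, compactly supported functions with integral zero. It is dense in $L_q(\R)$ for $1<q<\infty$. We use the Littlewood--Paley inequality \cite[Theorem 6.1.2]{G} in the following form: if $\varphi\in\mathcal C$, $\varphi^{(j)}(u)=2^j\varphi(2^ju)$, and $w\in L_q$ with $1<q<\infty$, then $(\sum_{j\in\Z}|\varphi^{(j)}*w|^2)^{1/2}\in L_q$.

\begin{lem}\label{L:coarse}
If $x,f\in\mathcal C$, then $\sum_{n\in\Z}2^{-n}A_n<\infty$.
\end{lem}

\begin{proof}
Let $v(u)=\psi^*(-u)$ and $w(u)=\psi(-u)$. A change of variables gives $h(-j,b)=2^{-j}(x^{(j)}*v)(b)\,(f^{(j)}*w)(b)$. By the Cauchy--Schwarz inequality,
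\[
\sum_{j\in\Z}2^jA_{-j}\le\int_\R\Big(\sum_j|x^{(j)}*v|^2\Big)^{1/2}\Big(\sum_j|f^{(j)}*w|^2\Big)^{1/2}db.
\]
The first factor is in $L_{p'}$ and the second is in $L_p$, so the integral is finite.
\end{proof}

\begin{thm}\label{T:wavelet}
If $(\psi_{n,k},\psi^*_{n,k})_{n,k\in\Z}$ is a $C$-unconditional Schauder frame of $L_p(\R)$, then $(\psi_{a,b},\psi^*_{a,b})_{a,b\in\R}$ is a $C$-unconditional continuous Schauder frame of $L_p(\R)$ with respect to Lebesgue measure on $\R^2$.
\end{thm}

\begin{proof}
Let $x\in L_p$, $f\in L_{p'}$, and $s\in\R$. The hypothesis, applied to $x(\cdot+s)$ and $f(\cdot+s)$, says that
\begin{equation}\label{E:shift}
\sum_{n,k}|h(n,k+2^ns)|\le C\|x\|\|f\|\quad\text{and}\quad\sum_{n,k}h(n,k+2^ns)=\ip xf.
\end{equation}
We average over $s\in[0,2^J]$, where $J\in\N$. The function $s\mapsto\sum_k|h(n,k+2^ns)|$ has period $2^{-n}$, and its integral over a period is $2^{-n}A_n$. If $n\ge-J$, then $[0,2^J]$ consists of whole periods and the average is $A_n$. If $n<-J$, then $[0,2^J]$ lies in one period and the average is at most $2^{-J}2^{-n}A_n$. Averaging the inequality in \eqref{E:shift} and letting $J\to\infty$ gives
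\begin{equation}\label{E:abs}
\sum_{n\in\Z}\int_\R|h(n,b)|\,db\le C\|x\|\|f\|.
\end{equation}
Averaging the identity in \eqref{E:shift} and using Fubini's theorem gives
\[
\Big|\ip xf-\sum_{n\ge-J}\int_\R h(n,b)\,db\Big|\le2^{-J}\sum_{n<-J}2^{-n}A_n.
\]
If $x,f\in\mathcal C$, the right side tends to $0$ by Lemma \ref{L:coarse}, and so
\begin{equation}\label{E:semi}
\sum_{n\in\Z}\int_\R h(n,b)\,db=\ip xf.
\end{equation}
Both sides are bounded bilinear forms by \eqref{E:abs}, so \eqref{E:semi} holds for all $x$ and $f$.

Now replace $x$ and $f$ by $2^{-c/p}x(2^{-c}\,\cdot)$ and $2^{-c/p'}f(2^{-c}\,\cdot)$. This preserves their norms and their pairing, and turns $h(n,b)$ into $h(n+c,b)$. Integrating \eqref{E:abs} and \eqref{E:semi} over $c\in[0,1]$ yields
\[
\iint_{\R^2}|h|\le C\|x\|\|f\|\quad\text{and}\quad\iint_{\R^2}h=\ip xf.
\]
For each measurable $H\subseteq\R^2$, the functional $f\mapsto\iint_Hh$ on $L_{p'}$ is therefore represented by some $x_H\in L_p$, and $x_{\R^2}=x$. The map $(a,b)\mapsto(\psi_{a,b},\psi^*_{a,b})$ is norm continuous and hence measurable.
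\end{proof}

It is stated in \cite{EF} that the biorthogonal functionals of a wavelet basis always have the form $\psi^*_{n,k}$, where $\psi^*$ is the functional belonging to $\psi$. This can fail, by examples of Daubechies \cite{D} and of Chui and Shi \cite{CS}. A variant of their perturbation shows that the conclusion of Theorem \ref{T:wavelet} can then fail as well.

\begin{example}
Let $p=2$ and let $\phi$ be the real orthonormal Meyer wavelet. Its Fourier transform is smooth, is supported in $2\pi/3\le|\xi|\le8\pi/3$, and is non-zero at $\pi$ and $2\pi$. Put
\[
\gamma_m=\int_0^\infty\widehat{\phi_{1,m}}(\xi)\overline{\hat\phi(\xi)}\,\frac{d\xi}{\xi}
=\frac1{\sqrt2}\int_\pi^{3\pi}e^{-im\xi/2}\hat\phi(\xi/2)\overline{\hat\phi(\xi)}\,\frac{d\xi}{\xi}.
\]
The numbers $(\gamma_{2l+1})_{l\in\Z}$ are the Fourier coefficients of a non-zero function on $[\pi,3\pi]$, so we may fix an odd $m$ with $\gamma_m\ne0$. Let $\psi=\phi+\frac12\phi_{1,m}$. Then $\psi_{n,k}=(I+\frac12V)\phi_{n,k}$, where $V$ is the isometry with $V\phi_{n,k}=\phi_{n+1,2k+m}$. Thus $(\psi_{n,k})$ is an unconditional basis. As $2k+m$ is never $0$, the biorthogonal functional belonging to $\psi$ is $\psi^*=\phi$. If $x\ne0$, $\hat x$ vanishes on $(-\infty,0)$, and $f=\bar x$, then Plancherel's theorem gives
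\[
\iint_{\R^2}h=\frac{\|x\|^2}{\ln2}\int_0^\infty\hat\psi(\xi)\overline{\hat\phi(\xi)}\,\frac{d\xi}{\xi}
=\Big(1+\frac{\gamma_m}{2\ln2}\Big)\|x\|^2\ne\ip xf.
\]
By bilinearity, reconstruction also fails for some real $x$ and $f$. Normalizing $\psi$ and rescaling $\psi^*$ accordingly does not change $h$.
\end{example}

The example rules out only one choice of $\psi^*$. We do not know the answer to the following question.

\begin{problem}
Suppose that $(\psi_{n,k})_{n,k\in\Z}$ is an unconditional basis of $L_p(\R)$, where $1<p<\infty$ and $p\ne2$. Must there be some $\psi^*\in L_{p'}(\R)$ for which $(\psi_{a,b},\psi^*_{a,b})_{a,b\in\R}$ is a continuous Schauder frame?
\end{problem}

\begin{thebibliography}{FHLS}

\bibitem[AAG]{AAG} S. T. Ali, J.-P. Antoine, and J.-P. Gazeau, \emph{Continuous frames in Hilbert space}, Ann. Physics \textbf{222} (1993), 1--37.

\bibitem[BP]{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

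\bibitem[CL]{CL} D. Carando and S. Lassalle, \emph{Duality, reflexivity and atomic decompositions in Banach spaces}, Studia Math. \textbf{191} (2009), 67--80.

\bibitem[CLS]{CLS} D. Carando, S. Lassalle, and P. Schmidberg, \emph{The reconstruction formula for Banach frames and duality}, J. Approx. Theory \textbf{163} (2011), 640--651.

\bibitem[CS]{CS} C. K. Chui and X. Shi, \emph{Inequalities of Littlewood--Paley type for frames and wavelets}, SIAM J. Math. Anal. \textbf{24} (1993), 263--277.

\bibitem[D]{D} I. Daubechies, \emph{The wavelet transform, time-frequency localization and signal analysis}, IEEE Trans. Inform. Theory \textbf{36} (1990), 961--1005.

\bibitem[DF]{DF} J. Diestel and B. Faires, \emph{On vector measures}, Trans. Amer. Math. Soc. \textbf{198} (1974), 253--271.

\bibitem[DU]{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

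\bibitem[EF]{EF} J. Eisner and D. Freeman, \emph{Continuous Schauder frames for Banach spaces}, arXiv:1812.08360 (2018). Revised version in J. Fourier Anal. Appl. \textbf{26} (2020), article 66.

\bibitem[FHLS]{FHLS} D. Freeman, Q. Hu, R. Liu, and J. Shen, \emph{The geometry of Banach space operator-valued measures with cyclic dilations}, arXiv:2611.29222 (2026).

\bibitem[G]{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem[HLW]{HLW} E. Hern\'andez, D. Labate, and G. Weiss, \emph{A unified characterization of reproducing systems generated by a finite family, II}, J. Geom. Anal. \textbf{12} (2002), 615--662.

\bibitem[J]{J} R. C. James, \emph{Bases and reflexivity of Banach spaces}, Ann. of Math. \textbf{52} (1950), 518--527.

\bibitem[K]{K} J. Kupka, \emph{A short proof and generalization of a measure theoretic disjointization lemma}, Proc. Amer. Math. Soc. \textbf{45} (1974), 70--72.

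\bibitem[La]{La} R. S. Laugesen, \emph{Translational averaging for completeness, characterization and oversampling of wavelets}, Collect. Math. \textbf{53} (2002), 211--249.

\bibitem[Li]{Li} R. Liu, \emph{On shrinking and boundedly complete Schauder frames of Banach spaces}, J. Math. Anal. Appl. \textbf{365} (2010), 385--398.

\bibitem[R]{R} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\end{thebibliography}

\end{document}
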